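\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\End}{\mathop{\rm End}}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}
\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large\sc All projections of a dressed solution\\[2mm]
of the Reflection Equation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vfill
\begin{quote}
We find all solutions of the reflection equation which the projecting
method produces from a diagonal boundary matrix dressed by one impurity.
For the $gl(p+q)$ chain the impurity may carry any irreducible
representation, compact or non-compact, which splits into finite
multiplets of the boundary symmetry $gl(p)\oplus gl(q)$. For the $gl(p|q)$
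chain with a boundary chemical potential it may carry any
finite-dimensional irreducible representation. At every value of the
parameters the irreducible projections are labelled by two integers, which
count the boxes on one diagonal in each of two Young diagrams. For
finite-dimensional $gl(n)$ impurities with one tuned parameter we also
determine exactly which projections have a regular factorization.
\end{quote}
\vspace*{\fill}
\end{titlepage}

\section{Introduction}

Integrable open quantum chains are built from solutions of the reflection
equation (RE) \cite{cher84,skly}. The usual way to give the boundary an
internal degree of freedom is to dress a $c$-number solution
${\cal T}(u)$ with the $L$-operator of an impurity,
\begin{equation}\label{regular}
K(u)=L(u){\cal T}(u)L^{-1}(-u).
\end{equation}
Solutions of this form are called `regular'. The boundary matrix of a Kondo
spin in the supersymmetric $t$--$J$ model \cite{zhou} is not among them.

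Frahm and Slavnov \cite{fs} explained its origin. For special values of the
parameters a regular solution becomes block triangular in the space of the
impurity, and its diagonal blocks then solve the RE separately. They
carried out this projection for the vector representation of $gl(n)$ and
for one atypical series of $gl(2|1)$. They also singled out two general
problems: to find the decompositions which allow a projection, and to
decide when the result has no regular factorization.

The method was later applied to a typical $gl(2|1)$ impurity \cite{bf} and
to a Kondo spin in a boundary field \cite{fp}. The finite-dimensional
irreducible solutions for $gl(n)$ have been classified by their highest
weights \cite{mr}, see \cite{lu} for the graded case, but this does not say
how a given regular solution decomposes. The branching graph method
\cite{dms,mackay} gives such decompositions when each multiplet of the
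boundary symmetry occurs once. As pointed out in \cite{mackay}, it breaks
down in the presence of multiplicities, which are the rule for a general
impurity. A parallel problem, linked to ours by the duality of \cite{cgm},
concerns ladder representations and classical $p$-adic groups. There a
reducibility criterion was found in \cite{lt}, and the composition series
for positive exponents in \cite{bos}. These results are counterparts of the
finite-dimensional $gl(n)$ case.

In this paper we solve the first problem for one impurity in an arbitrary
irreducible representation of the classes described in the abstract.
Multiplicities, atypical and typical graded representations, non-compact
impurities and all values of the parameters are treated together. The
following section states the result and proves that the projections exist.
Section~\ref{sec:irr} proves that there are no others, which is the main
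step. In Section~\ref{sec:gln} we specialize to $gl(n)$ and solve the
second problem for finite-dimensional impurities with one tuned parameter.
Section~\ref{sec:kondo} deals with Kondo impurities.

\section{General method}\label{sec:gen}

The auxiliary space is $W=W_+\oplus W_-$, with $\dim W_+=p\ge1$,
$\dim W_-=q\ge1$ and $n=p+q$. We treat two cases, distinguished by a sign
$\eta$. For $\eta=1$ the space $W$ is even and $\g=gl(n)$. For $\eta=-1$
the subspace $W_-$ is odd and $\g=gl(p|q)$; tensor products and subspaces
are then graded. With the (graded) permutation $P$ and $R(u)=u+P$, the RE
reads
\begin{equation}\label{RE}
R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).
\end{equation}

Let $E_{ij}$ be the standard generators of $\g$, and write
$\g=\pp^-\oplus\kk\oplus\pp^+$. Here $\kk=gl(p)\oplus gl(q)$ is the symmetry
of the boundary, $\pp^+\simeq W_+\otimes W_-^*$ is spanned by the $E_{ij}$
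with $i\le p<j$, and $\pp^-\simeq W_+^*\otimes W_-$ by the corresponding
$E_{ji}$. The impurity space $V$ is subject to one assumption:
\begin{quote}
$V$ is an irreducible $\g$-module and a direct sum of finite-dimensional
irreducible $\kk$-modules.
\end{quote}
This covers all finite-dimensional irreducible representations of $gl(n)$
and $gl(p|q)$, and all irreducible Harish-Chandra modules of $U(p,q)$.

On $W\otimes V$ we introduce the block matrices
\begin{equation}
Z=c+\sum_{i,j}(-1)^{[j]}e_{ij}\otimes E_{ji}
=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
G=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $e_{ij}$ are matrix units and $[j]$ is the parity. The entries of $B$
span $\pp^-$ and those of $C$ span $\pp^+$. Dressing the diagonal solution
${\cal T}(u)=\xi+uG$ with $L(u)=Z+u$ gives the solution
\begin{equation}\label{K}
K(u)=(Z+u)(\xi+uG)(Z-u)^{-1}
\end{equation}
of the RE \cite{skly}, which we expand in powers of $1/u$. It depends on
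two complex parameters $c$ and $\xi$. We shall mostly use instead
\begin{equation}\label{ab}
a=-c-\xi,\qquad b=\eta(\xi-c).
\end{equation}
A subspace of $V$ is called invariant if all entries of $K(u)$ preserve it.
The condition of \cite{fs} for a decomposition $V={\cal H}_1\oplus{\cal
H}_2$ to allow a projection is that one of the summands be invariant.

The irreducible $\kk$-modules are $M_\mu\otimes M_\nu$, where $\mu$ and
$\nu$ are dominant weights of $gl(p)$ and $gl(q)$. We call
$\omega=(\mu,\nu)$ the type of such a module. Weights may be negative or
complex, but all types in $V$ are congruent modulo integers. The diagram of
$\mu$ consists of the boxes $(i,j)$ with $1\le i\le p$ and
$j=\mu_i,\mu_i-1,\dots$, so its rows are infinite to the left. The content
of the box $(i,j)$ is $j-i$. Define
\begin{equation}\label{rs}
\begin{aligned}
r(\mu)&=\hbox{number of boxes of $\mu$ with content $a$},\\
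s(\nu)&=\hbox{number of boxes of $\nu$ with content $b$}.
\end{aligned}
\end{equation}
Thus $r(\mu)$ counts the $i$ for which $\mu_i-i-a$ is a non-negative
integer. Let $V_{r,s}$ be the sum of the $\kk$-submodules of $V$ with given
values of (\ref{rs}), let $\pi_{r,s}$ be the projector onto it, and put
\[
{\cal S}=\{(r,s):V_{r,s}\ne0\}\subset\{0,\dots,p\}\times\{0,\dots,q\}.
\]

\begin{theorem}\label{thm1}
For all $c$ and $\xi$ the following holds.
\begin{enumerate}
\item[(i)] The invariant subspaces of $V$ are exactly the sums
$\bigoplus_{(r,s)\in J}V_{r,s}$, where $J\subset{\cal S}$ contains with
$(r,s)$ every $(r',s')\in{\cal S}$ such that $r'\ge r$ and $s'\ge s$.
\item[(ii)] The matrices $K_{r,s}(u)=\pi_{r,s}K(u)\pi_{r,s}$,
$(r,s)\in{\cal S}$, are irreducible and pairwise inequivalent solutions of
the RE. Every irreducible solution obtained from $K(u)$ by any sequence of
projections is equivalent to one of them.
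\end{enumerate}
\end{theorem}

We begin with the way $K(u)$ connects different types. The module
$\pp^+\otimes(M_\mu\otimes M_\nu)$ is multiplicity free. Its types are
$\omega'=(\mu+x,\nu-y)$, where a box $x$ is added to $\mu$ and a box $y$ is
removed from $\nu$. Such boxes are determined by their contents, which we
denote by the same letters. We call $\omega\to\omega'$ a forward step and
$\omega'\to\omega$ a backward step. A forward step raises $r$ by one if
$x=a$ and lowers $s$ by one if $y=b$; otherwise these numbers do not
change.

Let $C_{\omega'\omega}$ and $B_{\omega\omega'}$ be the components of $C$
and $B$ between the isotypic subspaces $V_\omega$ and $V_{\omega'}$. They
commute with the total action of $\kk$, and the only type common to
$W_+\otimes V_\omega$ and $W_-\otimes V_{\omega'}$ is $(\mu+x,\nu)$. The
operators $A-c$ and $\eta(D-c)$ are the split Casimir operators of $gl(p)$
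and $gl(q)$, whose eigenvalue is the content of the added box. Hence
\begin{equation}\label{contents}
\begin{aligned}
AB_{\omega\omega'}&=(c+x)B_{\omega\omega'},&\qquad
B_{\omega\omega'}D&=(c+\eta y)B_{\omega\omega'},\\
C_{\omega'\omega}A&=(c+x)C_{\omega'\omega},&
DC_{\omega'\omega}&=(c+\eta y)C_{\omega'\omega}.
\end{aligned}
\end{equation}
The expansion of (\ref{K}) is
$K(u)=-u\,(G+K^{(1)}u^{-1}+K^{(2)}u^{-2}+\cdots)$ with
\begin{equation}\label{K1}
K^{(1)}=\xi+2\diag(A,-D),\qquad K^{(2)}=ZGZ+GZ^2+2\xi Z.
\end{equation}
The off-diagonal blocks of $K^{(2)}$ are $2(A+\xi)B$ and $2(\xi-D)C$. By
(\ref{contents}) their components are
\begin{equation}\label{K2}
2(x-a)B_{\omega\omega'}\qquad\hbox{and}\qquad
2\eta(b-y)C_{\omega'\omega}.
\end{equation}
So $K^{(2)}$ cannot remove a box of content $a$ from $\mu$, nor a box of
content $b$ from $\nu$. Barriers of this kind are familiar from degenerate
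principal series \cite{ht}. They persist to all orders in $1/u$.

\begin{lemma}\label{lem1}
$\pi_{r',s'}K(u)\pi_{r,s}=0$ unless $r'\ge r$ and $s'\ge s$.
\end{lemma}

\begin{proof}
We use an intertwiner which is scalar on each type, as in the branching
graph method \cite{dms,mackay}. Let first $a$ and $b$ be generic. Fix a
type $(\mu^0,\nu^0)$ of $V$ and let $\phi$ act on $V_\omega$ as
\begin{equation}\label{phi}
\phi(\omega)=
\frac{\prod_{x\in\mu\setminus\mu^0}(x-a)}
     {\prod_{x\in\mu^0\setminus\mu}(x-a)}\;
\frac{\prod_{y\in\nu\setminus\nu^0}\eta(b-y)}
     {\prod_{y\in\nu^0\setminus\nu}\eta(b-y)}\,.
\end{equation}
It commutes with $A$, $D$ and $G$. For a forward step
$(x-a)\phi(\omega)=\eta(b-y)\phi(\omega')$, so (\ref{contents}) gives
\begin{equation}\label{phirel}
\phi(A+\xi)B=B(\xi-D)\phi,\qquad C(A+\xi)\phi=\phi(\xi-D)C.
\end{equation}
Now
\begin{multline*}
(Z-u)\phi(Z+u){\cal T}(u)-{\cal T}(u)(Z+u)\phi(Z-u)\\
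=u\bigl([Z\phi Z,G]+2\xi[Z,\phi]\bigr)
+u^2\bigl([Z,\phi]G+G[Z,\phi]\bigr).
\end{multline*}
The $u^2$ term vanishes because $[Z,\phi]$ is block off-diagonal. The $u$
term is block off-diagonal, and its two blocks vanish by (\ref{phirel}).
Therefore $\phi K=\bar K\phi$ with $\bar K=(Z-u)^{-1}{\cal T}(u)(Z+u)$.
For any two types this says
\[
K_{\omega_2\omega_1}(u)=\frac{\phi(\omega_1)}{\phi(\omega_2)}\,
\bar K_{\omega_2\omega_1}(u).
\]
The coefficients of $K$ and $\bar K$ are polynomials in $a$ and $b$. Keep
$b$ generic and let $a$ tend to its given value. The ratio has a zero of
order $r(\mu_1)-r(\mu_2)$ there. If this number is positive,
$K_{\omega_2\omega_1}$ vanishes for generic $b$, and hence for all $b$. The
argument for $s$ is the same.
\end{proof}

The subspaces listed in Theorem~\ref{thm1}(i) are thus invariant. Each
$K_{r,s}$ is the action of $K$ on a quotient of two of them, and so it
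solves (\ref{RE}).

\section{Irreducibility of the projected solutions}\label{sec:irr}

It remains to exclude further invariant subspaces. The difficulty is that a
type may occur many times, and that a product of generators may leave
$V_{r,s}$ before it returns. We shall show that such excursions give
nothing new.

Let $\Omega$ be the set of all types with $r_1\le r\le r_2$ and
$s_1\le s\le s_2$. Let $V_\Omega$ be the corresponding part of $V$ and
$\pi$ the projector onto it.

\begin{proposition}\label{prop}
Let $U\subset V_\Omega$ be a non-zero subspace preserved by $\kk$ and by
all $\pi X\pi$ with $X\in\pp^\pm$. Then $U=V_\Omega$.
\end{proposition}

We need one standard fact \cite{cher87,ram}. Under $S_m\times gl(p)$,
\begin{equation}\label{skew}
W_+^{\otimes m}\otimes M_\mu=\bigoplus_\kappa S^{\kappa/\mu}\otimes M_\kappa,
\end{equation}
where $\kappa$ runs over the dominant weights obtained by adding $m$ boxes
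to $\mu$. Adding the factors $W_+$ one at a time yields a basis of
$S^{\kappa/\mu}$, labelled by the orders in which the boxes can be added.
In this basis $S_m$ acts by Young's seminormal formulas. In particular,
each basis vector generates $S^{\kappa/\mu}$. If $\kappa/\mu$ is a
translate of the diagram of a partition $\alpha$, then $S^{\kappa/\mu}$ is
the irreducible module $S^\alpha$, with character $\chi_\alpha$. For
$w\in S_m$ we write $\eta^w$ for $1$ if $\eta=1$, and for the sign of $w$
if $\eta=-1$.

\begin{proof}[Proof of Proposition~\ref{prop}]
Let ${\cal U}_N$ be the span of the products of at most $N$ elements of
$\pp^\pm$ and any number of elements of $\kk$. Let $\rho:V\to V_\Omega/U$
be $\pi$ followed by the quotient map. We prove $\rho({\cal U}_NU)=0$ by
induction on $N$. Since $U$ generates the irreducible module $V$, this
gives $\rho=0$, as required.

The case $N\le1$ is the hypothesis, so let $N\ge2$. Choose an irreducible
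$\kk$-submodule $M\subset U$ of type $(\mu,\nu)$, and a $\kk$-map $\tau$ of
$V_\Omega/U$ onto an irreducible module $M''$ of type
$(\mu'',\nu'')\in\Omega$. For $m+l=N$ consider the $\kk$-map
\begin{gather*}
f:(\pp^+)^{\otimes m}\otimes(\pp^-)^{\otimes l}\otimes M\to M'',\\
f(X_1\otimes\cdots\otimes X_N\otimes v)=\tau\rho(X_1\cdots X_Nv).
\end{gather*}
It suffices to show that every such $f$ is zero. The induction hypothesis
gives three properties.

(a) Exchanging two neighbouring factors in $X_1\cdots X_N$ multiplies the
value of $f$ by $\eta$, because their (super)commutator lies in $\kk$. Any
factor may therefore be taken to act first.

(b) The map $f$ vanishes when the factor acting first and $v$ combine into
a component of $\pp^\pm\otimes M$ whose type lies in $\Omega$. Indeed, this
component is mapped into $U$, and only $N-1$ factors remain.

(c) If $m=l$, then $f(I_w\otimes v)=0$ for all $w\in S_m$, where
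\begin{equation}\label{Iw}
I_w=\sum E_{i_1j_1}\otimes\cdots\otimes E_{i_mj_m}\otimes
E_{j_1i_{w(1)}}\otimes\cdots\otimes E_{j_mi_{w(m)}}
\end{equation}
and the sum is over all $i_k\le p<j_k$. To see this, take the Casimir
elements
\[
{\cal C}_{2d}=\sum(-1)^{[i_2]+\cdots+[i_{2d}]}
E_{i_1i_2}E_{i_2i_3}\cdots E_{i_{2d}i_1},
\]
which act on $V$ as scalars by the Schur--Dixmier lemma. Modulo
${\cal U}_{2d-1}$ only the terms whose indices alternate between the two
blocks survive. They form two sums, according to the block of $i_1$, and a
cyclic reordering shows that the two sums are equal, for either $\eta$.
Hence the product of the ${\cal C}_{2d}$ over the cycle lengths $d$ of $w$
is, modulo ${\cal U}_{N-1}$, a non-zero multiple of the element (\ref{Iw})
multiplied out. This product maps $v$ into $U$, which proves (c).

Suppose that $l=0$. A first step inside $\Omega$ contributes nothing, by
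(b). A forward step out of $\Omega$ makes $r>r_2$ or $s<s_1$, and further
forward steps cannot undo this. So $f=0$, and likewise for $m=0$.

Now let $m,l\ge1$. By (a) and (b), $f=0$ unless some forward step and also
some backward step from $(\mu,\nu)$ leave $\Omega$. A diagram never has
both an addable and a removable box of the same content. Only two cases
remain:
\begin{enumerate}
\item[(I)] $r(\mu)=r_2$, $s(\nu)=s_2$, a box of content $a$ can be added to
$\mu$, and a box of content $b$ can be added to $\nu$;
\item[(II)] $r(\mu)=r_1$, $s(\nu)=s_1$, a box of content $a$ can be removed
from $\mu$, and a box of content $b$ can be removed from $\nu$.
\end{enumerate}

Consider (I), and let $z$ be the addable box of $\mu$ with content $a$.
Every forward step which adds a box other than $z$ stays in $\Omega$,
whatever it removes from $\nu$. Regard $f$ as a map on
\[
\bigl(W_+^{\otimes m}\otimes W_+^{*\otimes l}\otimes M_\mu\bigr)\otimes
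\bigl(W_-^{*\otimes m}\otimes W_-^{\otimes l}\otimes M_\nu\bigr).
\]
The vectors of $W_+^{\otimes m}\otimes M_\mu$ on which $f$ vanishes, for
all values of the other arguments, form an $S_m\times gl(p)$-submodule by
(a). By (b) it contains all basis vectors in (\ref{skew}) whose first box
is not $z$. It therefore contains the whole summand $\kappa$, unless $z$ is
the only box of $\kappa/\mu$ which can be added first. In that case
$\kappa/\mu$ is the diagram of a partition $\alpha$ of $m$, placed with its
corner at $z$, and we write $\kappa=\mu+\alpha$.

If $f\ne0$, then $\mu''$ is obtained from such a $\kappa$ by removing $l$
boxes. Since $r(\mu'')\le r_2=r(\mu)$, the diagram of $\mu''$ does not
contain $z$, and so contains no box of $\alpha$. Thus $\mu''\subset\mu$ and
$l\ge m$. The same reasoning applies to $W_-^{\otimes l}\otimes M_\nu$. It
leaves only the summands $\nu+\beta$, with $\beta$ a partition of $l$, and
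gives $\nu''\subset\nu$ and $m\ge l$. Consequently $m=l$ and
$(\mu'',\nu'')=(\mu,\nu)$.

Moving the dual factors to the output, we can now view $f$ as an element of
\[
\End\nolimits_{gl(p)}(W_+^{\otimes m}\otimes M_\mu)\otimes
\End\nolimits_{gl(q)}(W_-^{\otimes m}\otimes M_\nu).
\]
We have just shown that it lies in the part
$\bigoplus_{\alpha,\beta}\End S^\alpha\otimes\End S^\beta$. A permutation
$\sigma$ of the factors $\pp^+$ acts there by
$F\otimes F'\mapsto F\sigma\otimes\sigma^{-1}F'$, and a permutation of the
factors $\pp^-$ by $F\otimes F'\mapsto\sigma^{-1}F\otimes F'\sigma$. By (a)
both multiply $f$ by $\eta^\sigma$. Schur's lemma for $S_m\times S_m$ then
shows that the component $(\alpha,\beta)$ of $f$ vanishes unless
$\chi_\beta(g)=\eta^g\chi_\alpha(g)$ for all $g$. In that case it equals
\[
f_\alpha\sum_{g\in S_m}\eta^g\,g\otimes g^{-1}
\]
with one number $f_\alpha$.

Contraction with (\ref{Iw}) takes the partial traces over $W_+^{\otimes m}$
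and $W_-^{\otimes m}$, with $w^{\pm1}$ inserted in the first. The partial
trace of $F\in\End S^{\kappa/\mu}$ is the scalar
$(\dim M_\kappa/\dim M_\mu)\mathop{\rm tr}F$. Using
$\sum_g\chi_\alpha(wg)\chi_\alpha(g^{-1})=m!\,\chi_\alpha(w)/\chi_\alpha(1)$
we find that (c) becomes
\[
\sum_\alpha f_\alpha\,
\frac{\dim M_{\mu+\alpha}\,\dim M_{\nu+\beta}}{\dim M_\mu\,\dim M_\nu}\,
\frac{\chi_\alpha(w)}{\chi_\alpha(1)}=0\qquad\hbox{for all }w\in S_m.
\]
The characters are linearly independent, so all $f_\alpha$ vanish and
$f=0$.

The argument for (I) used only (a)--(c) and the structure of
$\kk$-modules. Replacing all $\kk$-modules by their duals exchanges $\pp^+$
with $\pp^-$, exchanges addable with removable boxes, and preserves the
family (\ref{Iw}). It turns this argument into the one for (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $U\subset V_{r,s}$ be invariant under $K_{r,s}$. By (\ref{K1}) it is
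preserved by $\kk$, and hence by the projectors onto types. A step which
stays inside $V_{r,s}$ has $x\ne a$ and $y\ne b$, so the factors in
(\ref{K2}) do not vanish. Thus $U$ is preserved by all
$\pi_{r,s}X\pi_{r,s}$. Proposition~\ref{prop} shows that $K_{r,s}$ is
irreducible. Different $K_{r,s}$ contain different types and are
inequivalent. The last assertion of (ii) follows from Lemma~\ref{lem1} and
the Jordan--H\"older theorem.

Next let $U\subset V$ be invariant under $K$. It is preserved by $\kk$, so
it is the sum of its intersections with the $V_{r,s}$. By (ii) each of them
is zero or all of $V_{r,s}$. Suppose that $U$ contains $V_{r,s}\ne0$, and
let $(r',s')$ be another point of ${\cal S}$ with $r'\ge r$, $s'\ge s$.
Apply Proposition~\ref{prop} to the rectangle $\Omega=[r,r']\times[s,s']$.
Since $V_{r,s}\ne V_\Omega$, some step with a non-zero component leads from
$V_{r,s}$ to another point of the rectangle. It is either a forward step to
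$(r+1,s)$, which has $y\ne b$, or a backward step to $(r,s+1)$, which has
$x\ne a$. In both cases the relevant factor in (\ref{K2}) is non-zero, so
$U$ contains the space belonging to this new point. Induction on
$r'+s'-r-s$ gives $V_{r',s'}\subset U$. Together with Lemma~\ref{lem1} this
proves (i).
\end{proof}

\section{The $gl(n)$ chain}\label{sec:gln}

Let $\eta=1$, and let $V=V(\lambda)$ be finite-dimensional with highest
weight $\lambda$. A shift of $c$ makes $\lambda$ integral. The
multiplicities of the types are Littlewood--Richardson coefficients, so
Theorem~\ref{thm1} gives the multiplet content of every projection. A
dominant $\mu$ occurs if and only if $\lambda_i\ge\mu_i\ge\lambda_{i+q}$,
and similarly for $\nu$. Introduce
\begin{align*}
N_a&=\hbox{number of boxes of content $a$ in }
(\lambda_1,\dots,\lambda_p)/(\lambda_{q+1},\dots,\lambda_n),\\
N_b&=\hbox{number of boxes of content $b$ in }
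(\lambda_1,\dots,\lambda_q)/(\lambda_{p+1},\dots,\lambda_n).
\end{align*}
Then $r$ takes $N_a+1$ values and $s$ takes $N_b+1$ values. A non-trivial
projection exists if and only if $N_a>0$ or $N_b>0$. This defines two
finite families of parallel lines in the $(c,\xi)$ plane. For the vector
representation they are the lines $\xi=\mp c$ of \cite{fs}. If $N_b=0$, the
invariant subspaces form a chain with $N_a+1$ irreducible factors, in
analogy with the length formula of \cite{bos}.

Where two lines cross, the invariant subspaces need not form a chain. Take
$p=q=2$, $\lambda=(3,2,1,0)$ and $a=b=-1$. Then $r=2$ if $\mu_2\ge1$ and
$r=1$ otherwise, and likewise for $s$. The $64$ states split into
$V_{1,2}$, $V_{2,1}$ and $V_{2,2}$, of dimensions $24$, $24$ and $16$. The
proper non-zero invariant subspaces have dimensions $16$, $40$ and $40$.
The $16$-dimensional solution is irreducible, although it contains the type
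$\mu=\nu=(2,1)$ twice.

A non-compact impurity can also have finite-dimensional projections. The
oscillator representation with charge $d\ge0$ has the types
$\mu=(d+k,0,\dots,0)$, $\nu=(-1,\dots,-1,-1-k)$, $k\ge0$. For an integer
$a\ge d$ and $b\notin\mathbb{Z}$, the solution $K_{0,0}$ is irreducible and
acts on the levels $k\le a-d$.

We turn to the second problem, again for $V(\lambda)$. A projected solution
is regular if, up to a scalar factor, it has the form (\ref{regular}) on
its own quantum space. Here ${\cal T}$ is any $c$-number solution, and
$L(u)=1+O(1/u)$ is any solution of the $RLL$ relation, that is, any
representation of the Yangian. We assume $N_a>0$ and $N_b=0$, and drop the
constant label $s$. The case $N_a=0$, $N_b>0$ follows by exchanging $W_+$
with $W_-$ and $\xi$ with $-\xi$.

\begin{theorem}\label{thm2}
Let $N_a>0$, $N_b=0$ and $V_r\ne0$. Then $K_r(u)$ is regular if and only if
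\[
r=p\ \hbox{ and }\ \lambda_{p+1}=\lambda_n,\qquad\hbox{or}\qquad
r=0\ \hbox{ and }\ \lambda_1=\lambda_q.
\]
\end{theorem}

\begin{proof}
Put $t=a+r$. The space $V_r$ has a basis of those Gelfand--Tsetlin patterns
$(\lambda^{(k)}_i)$ with top row $\lambda^{(n)}=\lambda$ whose row
$\mu=\lambda^{(p)}$ satisfies
\begin{equation}\label{cut}
\mu_r\ge t\ge\mu_{r+1}.
\end{equation}
The first inequality is absent for $r=0$ and the second for $r=p$. A
pattern has the weight $w_k=|\lambda^{(k)}|-|\lambda^{(k-1)}|$. As $r$ is
not constant on $V$, we have $t<\lambda_1$ if $r=0$, and $t>\lambda_n$ if
$r=p$.

\emph{Necessity.} In a regular factorization the $1/u$ coefficient of $L$
defines an action of $gl(n)$ on $V_r$. Comparison with $K^{(1)}$ in
(\ref{K1}) shows that its generators in $\kk$ differ from the given ones by
constants. The commutation relations force these constants to form a
character of $\kk$. Hence, for some $\theta$, the multiset of vectors
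$(w_1-\theta,\dots,w_p-\theta,w_{p+1},\dots,w_n)$ is invariant under $S_n$.

The entrywise smallest pattern obeying (\ref{cut}) arises from
$\lambda^{(k)}_i=\lambda_{i+n-k}$ by raising to $t$, where necessary, the
entries which interlacing forces to be $\ge\mu_r$. The largest one arises
from $\lambda^{(k)}_i=\lambda_i$ by lowering to $t$, where necessary, those
forced to be $\le\mu_{r+1}$. In row $n-1$ only the entry $i=r$ can be
raised and only the entry $i=r+q$ can be lowered. With $x_+=\max(x,0)$ this
gives
\begin{equation}\label{range}
\begin{aligned}
\max w_1&=\begin{cases}\lambda_1,&r>0,\\ t,&r=0,\end{cases}&\qquad
\max w_n&=\lambda_1-(t-\lambda_{r+1})_+,\\
\min w_1&=\begin{cases}\lambda_n,&r<p,\\ t,&r=p,\end{cases}&
\min w_n&=\lambda_n+(\lambda_{r+q}-t)_+.
\end{aligned}
\end{equation}
The ranges of $w_1-\theta$ and $w_n$ must agree. For $r=p$ this means
$\theta=t-\lambda_n=(t-\lambda_{p+1})_+$, so $\lambda_{p+1}=\lambda_n$. For
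$r=0$ it means $-\theta=\lambda_1-t=(\lambda_q-t)_+$, so
$\lambda_q=\lambda_1$.

For $0<r<p$ we get $\theta=(t-\lambda_{r+1})_+=-(\lambda_{r+q}-t)_+$, hence
$\theta=0$. We claim that whenever the weights of the patterns (\ref{cut})
form a non-empty symmetric multiset, $\lambda_{r+q}\ge t$. Equating the
maxima in (\ref{range}) gives $\lambda_{r+1}\ge t$, which is the claim for
$q=1$. For $q>1$ keep only the patterns with $w_n=\lambda_1$. They are the
patterns (\ref{cut}) with top row $(\lambda_2,\dots,\lambda_n)$, and their
weights are symmetric in $w_1,\dots,w_{n-1}$. The claim follows by
induction on $q$. In the same way the minima, and the top row
$(\lambda_1,\dots,\lambda_{n-1})$, give $\lambda_{r+1}\le t$. But then
every pattern satisfies (\ref{cut}), contrary to $N_a>0$.

\emph{Sufficiency.} After the change $u\to-u$ and a scalar normalization,
our matrices are representations of the reflection algebra of \cite{mr}. We
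use the fact that two irreducible highest weight representations of this
algebra with the same highest weight are equivalent; see \cite[Sect.~4]{mr},
and \cite{lu} for arbitrary orderings of the signs in $G$. In our
conventions a highest vector $v$ satisfies $K_{ij}v=0$ for $i>j$ and
$K_{ii}v=h_i(u)v$.

The $gl(n)$ highest vector $v$ of $V(\lambda)$ has this property. Put
$\Gamma=(Z-u)^{-1}$. Since $\Gamma_{ij}$ transforms like $E_{ji}$, we have
$\Gamma_{ii}v=\gamma_iv$, $\Gamma_{ji}v=0$ for $j>i$, and
$E_{ji}\Gamma_{ji}v=(\gamma_j-\gamma_i)v$ for $j<i$. The diagonal entries
of $(Z-u)\Gamma=1$ and $K=(Z+u){\cal T}\Gamma$ now give
\begin{equation}\label{hw}
\begin{aligned}
1&=(c+\lambda_i-u)\gamma_i+\sum_{j<i}(\gamma_j-\gamma_i),\\
h_i&={\cal T}_i(1+2u\gamma_i)+\sum_{j<i}({\cal T}_j-{\cal T}_i)
(\gamma_j-\gamma_i),
\end{aligned}
\end{equation}
where ${\cal T}_i=\xi\pm u$ are the diagonal entries of ${\cal T}$.

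Let $r=p$ and $\lambda_{p+1}=\dots=\lambda_n=\ell$. Then $v\in V_p$. The
functions $\gamma_1,\dots,\gamma_p$ do not depend on $\ell$ or $\xi$, and
(\ref{hw}) yields
\[
\frac{h_i}{\xi+u}=\begin{cases}1+2u\gamma_i,&i\le p,\\[1mm]
\displaystyle 1+\frac{2u(\xi-c-\ell)(1-\gamma_1-\dots-\gamma_p)}
{(\xi+u)(c+\ell-p-u)},&i>p.\end{cases}
\]
These expressions do not change under the replacement
\[
\ell\to p-c-\xi=t,\qquad \xi\to\tilde\xi=p-c-\ell.
\]
So $K_p$ has, up to a scalar factor, the same highest weight as the regular
solution (\ref{K}) on $V(\tilde\lambda)$, with
$\tilde\lambda=(\lambda_1,\dots,\lambda_p,t,\dots,t)$ and parameters $c$,
$\tilde\xi$. Being irreducible, $K_p$ is equivalent to a subquotient of that
solution. In a pattern of $V_p$ the entries with $i>p$ equal $\ell$, and
all others are $\ge t$. Replacing the former by $t$ is a bijection onto the
patterns of $V(\tilde\lambda)$. The dimensions agree, so the subquotient is
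all of $V(\tilde\lambda)$ and $K_p$ is regular.

Finally let $r=0$ and $\lambda_1=\dots=\lambda_q=\ell$. Apply (\ref{hw})
with the basis of $W_-$ placed first; the highest vector then lies in
$V_0$. We find $\gamma_i=1/(c+\ell-u)$ for $i\le q$. For $i>q$ we find
$\gamma_i=(1-q\gamma_1)\hat\gamma_i$, with $\hat\gamma_i$ independent of
$\ell$ and $\xi$. The product $(c+\ell-u)h_i$ equals
\[
\begin{cases}(\xi-u)(c+\ell+u),&i\le q,\\
(\xi+u)(c+\ell-u)-2uq+2u(\xi+q+u)(c+\ell-q-u)\hat\gamma_i,&i>q.\end{cases}
\]
This is invariant under $\ell\to-c-\xi=t$, $\xi\to-c-\ell$. We conclude as
before, with $\tilde\lambda=(t,\dots,t,\lambda_{q+1},\dots,\lambda_n)$. The
bijection now replaces by $t$ the entries with $k-i\ge p$, which all equal
$\ell$.
\end{proof}

For example, if $p,q\ge2$ and $\lambda$ has distinct entries, none of the
projections in Theorem~\ref{thm2} is regular. The hypothesis $N_b=0$ cannot
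be dropped. For the adjoint representation and $a=b=0$ the space $V_{0,0}$
is a singlet, so $K_{0,0}$ is regular, although $\lambda_1\ne\lambda_q$ for
$q\ge2$.

\section{Kondo impurities in supersymmetric chains}\label{sec:kondo}

For $\eta=-1$ the matrix ${\cal T}(u)$ describes a boundary chemical
potential, and Theorem~\ref{thm1} lists all projections of any irreducible
finite-dimensional $gl(p|q)$ impurity. Consider first the four-dimensional
typical representation of $gl(2|1)$. Its types form a chain of a singlet, a
doublet and a singlet. Each of the two steps can be cut by tuning either
$a$ or $b$. This gives four lines on which the space splits as $1+3$ or
$3+1$. The doublet is isolated only where both steps are cut. These are the
splittings found in \cite{bf}, and the theorem shows that there are no
others.

Pure Kondo impurities arise as follows; the calculation holds for both
signs of $\eta$. Let $V$ be generated by a $\kk$-multiplet $V^0$ of type
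$(\mu,0)$ which is annihilated by $\pp^+$, with $\mu$ arbitrary. Choose
$\xi=c$, that is $b=0$. In all other types $\nu$ is a non-empty partition,
so $s\ge1$. Hence $V^0$ is one of the spaces $V_{r,0}$. Let $\pi$ project
onto it.

The off-diagonal blocks of $K$ change $|\nu|$ and are removed by the
projection. On $W_+\otimes V^0$ we have $Z=A$. For the remaining block let
$\Pi_-$ project onto $W_-$, and write
\[
K(u)-(c+u)=2u\bigl[c+u-(Z+u)\Pi_-\bigr](Z-u)^{-1}.
\]
Multiplying the bracket by $\pi\Pi_-$ from the left gives
$\pi(c-D)\Pi_-=0$. Therefore
\begin{equation}\label{kondo}
\pi K(u)\pi=(c+u)\begin{pmatrix}(A+u)(A-u)^{-1}&0\\0&1\end{pmatrix}.
\end{equation}
For $\eta=1$ and $\mu=(1,0,\dots,0)$ this is the $gl(p)$ impurity of
\cite{fs}. For $gl(2|1)$ and spin $j$ put
\[
A=c'+\Sigma,\qquad
\Sigma=\begin{pmatrix}S^z&S^-\\S^+&-S^z\end{pmatrix},\qquad
\Sigma^2+\Sigma=j(j+1).
\]
The upper block of (\ref{kondo}) becomes
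\[
1+\frac{2u\,(c'-u-1-\Sigma)}{(c'-u+j)(c'-u-j-1)}\,.
\]
After the change $u\to-u$, which accounts for the opposite grading used in
\cite{fs}, this is the Kondo matrix of \cite{zhou,fs}, with their constant
equal to $\frac12-c'$. Both examples of \cite{fs} are thus cases with $s=0$
of Theorem~\ref{thm1}.

\section{Conclusion}

For a diagonal boundary matrix dressed by one impurity we have determined
everything that the projecting method can produce. The answer depends on
the impurity only through its multiplets under the boundary symmetry. These
fall into at most $(p+1)(q+1)$ groups, according to the numbers (\ref{rs}).
Each group carries an irreducible solution of the RE, and the invariant
subspaces are given by the natural order on the labels. For
finite-dimensional $gl(n)$ impurities, Theorem~\ref{thm2} separates the
regular from the singular projections on all tuning lines, apart from their
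finitely many crossing points.

We have no criterion of regularity at these crossing points, nor for graded
or non-compact impurities. Theorem~\ref{thm1} does not cover graded
boundaries for which $W_+$ or $W_-$ contains states of both parities, such
as a magnetic field in the $t$--$J$ model. In that case $\kk$ is itself a
superalgebra, and the complete reducibility used in Section~\ref{sec:irr}
can fail.

\end{document}
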